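\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ttt}{\mathbf{t}}
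\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\IN}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Symbolic blowups of ladder determinantal ideals]
{Symbolic blowups of ladder determinantal ideals from a single polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of De Stefani, Monta\~no,
N\'u\~nez-Betancourt, Seccia, and Varbaro that mixed two-sided ladder
determinantal ideals have strongly $F$-regular symbolic Rees algebras.
We deduce it from an elementary criterion: if $P$ is a prime of height $h$ in a
polynomial ring over an $F$-finite field, and some element of $P^{(h)}$ has a
squarefree initial monomial, then the symbolic Rees algebra of $P$ is finitely
generated and strongly $F$-regular.
\end{abstract}

\keywords{Ladder determinantal ideals, symbolic Rees algebras, strong
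$F$-regularity, initial ideals, SAGBI bases.}
\subjclass[2020]{Primary: 13A35, 13A30, 13C40. Secondary: 13P10, 14M12.}

\maketitle

\section{Introduction}

Let $\kk$ be a field and $X$ a matrix of indeterminates. A \emph{ladder} is a set
$L$ of entries of $X$ that contains a whole submatrix as soon as it contains its
northeast and southwest corners. Taking minors of prescribed sizes
$\ttt=(t_1,\ldots,t_v)$ in certain regions of $L$, one obtains the \emph{mixed
ladder determinantal ideal} $I_\ttt(L)\subseteq\kk[L]$ (see \S\ref{sub_ladder}).

The case of minors of a single size goes back to Abhyankar \cite{Abh}. The
quotient rings in this case are domains by work of Narasimhan \cite{Nar},
Cohen--Macaulay by work of Herzog and Trung \cite{HT}, and have rational
singularities in characteristic zero by work of Conca and Herzog \cite{CH}.
Mixed sizes were considered by Gonciulea and Miller \cite{GM} for one-sided
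ladders, and by Gorla \cite{Gor} in general.

This article concerns the symbolic Rees algebra
$\cR^s(I)=\bigoplus_{n\geq 0}I^{(n)}T^n$ and the symbolic associated graded
algebra $\gr^s(I)=\bigoplus_{n\geq 0}I^{(n)}/I^{(n+1)}$ of $I=I_\ttt(L)$.
For the minors of a full generic matrix, De Stefani, Monta\~no, and
N\'u\~nez-Betancourt showed that both are strongly $F$-regular \cite{DMN}.
Together with Seccia and Varbaro, they then proved the following theorem
\cite[Theorem A and Theorem 4.7]{DMNSV}. Our goal is to give it a simpler proof.

\begin{theoremx}[Theorem \ref{thm_ladder}(1)]\label{thmA}
Let $\kk$ be an $F$-finite field of characteristic $p>0$. For every mixed
two-sided ladder determinantal ideal $I_\ttt(L)\subseteq\kk[L]$, the algebra
$\cR^s(I_\ttt(L))$ is Noetherian and strongly $F$-regular.
\end{theoremx}

Noetherianity is a substantial part of this statement, since it can fail for
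primes of a polynomial ring \cite{Rob}. In \cite{DMNSV} it is reduced, by
chamfering the ladder and localizing, to a theorem of Bruns and Conca \cite{BC}
that rests on standard monomial theory and the Knuth--Robinson--Schensted
correspondence. Strong $F$-regularity is then proved by induction on the ladder.
The induction uses the localization criterion of Hochster and Huneke \cite{HH},
a splitting adapted to a corner variable, Gorla's change of coordinates at that
corner, and a separate argument with Segre products for minors of size one.

We need none of these steps. We keep only a product of minors along the
antidiagonals of $L$, which serves in \cite{DMNSV} to prove $F$-purity, and we
show that the existence of such a polynomial already implies the whole theorem.

\begin{theoremx}[Theorem \ref{thm_initial}, Corollary \ref{cor_fg}, and
Theorem \ref{thm_Freg}]\label{thmB}
Let $R$ be a polynomial ring with a term order over an $F$-finite field $\kk$ of
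characteristic $p>0$, and let $P\subseteq R$ be a prime ideal of height $h$.
Suppose that $\IN(P^{(h)})$ contains a squarefree monomial. Then
\begin{enumerate}
\item $\IN(P^{(n)})=\IN(P)^{(n)}$ for every $n\in\NN$;
\item $\cR^s(P)$ has a finite SAGBI basis, and so it is finitely generated
over $\kk$;
\item $\cR^s(P)$ is strongly $F$-regular and $\gr^s(P)$ is $F$-split.
\end{enumerate}
\end{theoremx}

The hypothesis of Theorem \ref{thmB} has been studied before. Koley and Varbaro
showed that it forces $\IN(P)$ to be radical \cite[Theorem 3.13]{KV}, and the
$F$-splitting of $\cR^s(P)$ and $\gr^s(P)$ is proved in
\cite[Theorem 4.7 and Lemma 6.2]{DMN}; related splittings of blowups appear
earlier in \cite{LMP}. The results closest to (1) are \cite[Corollary 7.10]{DMN}
and \cite[Proposition 2.4]{DMNSV}. The latter gives the same equality when
$\bigoplus_n\IN(P^{(n)})$ is \emph{assumed} to be Noetherian and $p\gg0$.

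The main new point is a short induction on monomials that proves (1) with
neither assumption. Finite generation then becomes a consequence, by Gordan's
lemma. This induction was suggested by Thurston's theorem that a norm with
integer values on a lattice is polyhedral \cite{Thu,dlS}. Datta, Schwede, and
Tucker have also derived finite generation from Frobenius splittings, for split
$F$-regular monoid algebras \cite{DST}. The second new point is that strong
$F$-regularity can be checked from its definition, by one formula.

Apart from textbook facts, the only results we quote in the proof of
Theorem \ref{thmA} are Gorla's theorems that $I_\ttt(L)$ is prime and has the
expected height. Along the way we recover the $F$-purity of $\gr^s(I_\ttt(L))$
\cite[Theorem B]{DMNSV}. We also obtain a finite SAGBI basis for
$\cR^s(I_\ttt(L))$, which was left open in \cite{DMNSV} for mixed ladders, and we
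remove the extra hypotheses from \cite[Corollary 4.5]{DMNSV}. We work in prime
characteristic throughout, and we do not revisit the results of \cite{DMNSV} on
Knutson and poset ideals, which are independent of Theorem \ref{thmA}.

\section{Background}

Here we fix notation and collect the facts used in the later sections.

\begin{notation}\label{not_R}
Let $\kk$ be an $F$-finite field of characteristic $p>0$, and let
$R=\kk[x_1,\ldots,x_d]$ be equipped with a term order. The letter $q$ always
denotes a power $p^e$ with $e\geq1$. We write $\IN(g)$ for the initial monomial of
$0\neq g\in R$, and call $g$ \emph{monic} if its coefficient is $1$. For an ideal
$J$, every monomial in $\IN(J)$ is the initial monomial of a monic element of $J$.
For a prime $P$ we set $P^{(n)}=P^nR_P\cap R$. We order $\NN^d$ componentwise,
denote its standard basis by $e_1,\ldots,e_d$, and set $\one=(1,\ldots,1)$ and
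$|a|=a_1+\cdots+a_d$.
\end{notation}

\subsection{Methods in prime characteristic}

\begin{definition}
Let $A$ be a ring of characteristic $p$. An additive map $\psi\colon A\to A$ is
\emph{$q^{-1}$-linear} if $\psi(r^qs)=r\psi(s)$ for all $r,s\in A$. The ring $A$
is \emph{$F$-split} if $\psi(1)=1$ for some $p^{-1}$-linear map $\psi$; such a
ring is $F$-pure. A Noetherian $F$-finite domain $A$ is \emph{strongly
$F$-regular} if for each $0\neq z\in A$ there are $q$ and a $q^{-1}$-linear map
$\psi$ with $\psi(z)=1$ \cite{HH}.
\end{definition}

Choose a $q^{-1}$-linear map $\lambda_q\colon\kk\to\kk$ with $\lambda_q(1)=1$, by
projecting $\kk$ onto its subfield $\kk^q$ and taking $q$-th roots. The
\emph{trace} $\Tr_q\colon R\to R$ is the $q^{-1}$-linear map defined on terms by
\[
\Tr_q(\alpha x^b)=
\begin{cases}
\lambda_q(\alpha)\,x^a & \text{if } b=qa+(q-1)\one \text{ with } a\in\NN^d,\\
0 & \text{otherwise.}
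\end{cases}
\]
Both parts of the next lemma are known; see \cite[Lemma 2]{Knu} for the first, and
\cite[Lemma 2.6]{GH} and \cite[Corollary 5.10]{DMN} for the argument behind the
second.

\begin{lemma}\label{lem_trace}
Assume Notation \ref{not_R}.
\begin{enumerate}
\item If $g$ is monic and $\IN(g)=x^{qa+(q-1)\one}$, then $\Tr_q(g)$ is monic with
initial monomial $x^a$. In particular, $\Tr_q(g)=1$ when $a=0$.
\item If $P$ is a prime of height $h$, $n\in\NN$, and $m>qn+(q-1)h$, then
$\Tr_q(P^{(m)})\subseteq P^{(n+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $x^a\mapsto x^{qa+(q-1)\one}$ strictly preserves the term
order.

For (2), choose $y_1,\ldots,y_h\in P$ generating the maximal ideal of the regular
local ring $R_P$. A monomial of degree $m$ in the $y_i$ can be written as
$(y^a)^qy^b$ with all $b_i\leq q-1$, and the bound on $m$ forces $|a|\geq n+1$.
Hence, given $g\in P^{(m)}$, there are $s\in R\setminus P$ and $r_a\in R$ with
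$s^qg=\sum_{|a|\geq n+1}(y^a)^qr_a$. It follows that
$s\Tr_q(g)=\sum y^a\Tr_q(r_a)\in P^{n+1}$.
\end{proof}

\subsection{Ladder determinantal ideals}\label{sub_ladder}

Our conventions are those of \cite{Gor} and \cite[\S2.3]{DMNSV}.

\begin{definition}\label{def_ladder}
Let $X=(x_{i,j})$ be a matrix of indeterminates. A set $L$ of entries of $X$ is a
\emph{(two-sided) ladder} if
\begin{equation}\label{eq_ladder}
x_{i,j},\,x_{i',j'}\in L,\quad i\leq i''\leq i',\quad j'\leq j''\leq j
\qquad\Longrightarrow\qquad x_{i'',j''}\in L.
\end{equation}
The ladder comes with distinct marked entries
$x_{d_1,c_1},\ldots,x_{d_v,c_v}\in L$ on its lower border, the
\emph{lower-outside corners}. They satisfy $d_1\leq\cdots\leq d_v$ and
$c_1\leq\cdots\leq c_v$, and $L$ is the union of the subladders
\[
L_u=\{x_{i,j}\in L\mid i\leq d_u,\ j\geq c_u\},\qquad u=1,\ldots,v.
\]
For $\ttt\in\ZZ_{>0}^v$, the \emph{mixed ladder determinantal ideal} is
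\[
I_\ttt(L)=I_{t_1}(L_1)+\cdots+I_{t_v}(L_v)\subseteq\kk[L],
\]
where $I_{t_u}(L_u)$ is generated by the $t_u$-minors of $X$ with all entries in
$L_u$. As in the cited papers, the data are normalized so that every entry of $L$
occurs in one of these minors and no summand is contained in another. We set
\[
L^\circ=\{x_{i,j}\in L\mid i+t_u-1\leq d_u\text{ and }j-t_u+1\geq c_u
\text{ for some }u\}.
\]
\end{definition}

\begin{theorem}[{Gorla \cite[Theorems 1.15 and 1.18]{Gor}}]\label{thm_Gorla}
The ideal $I_\ttt(L)$ is prime of height $|L^\circ|$.
\end{theorem}

The field in \cite{Gor} is algebraically closed. The statement follows for every
field, since extending scalars is faithfully flat and preserves heights.

A term order on $\kk[L]$ is \emph{antidiagonal} if the initial monomial of each
minor contained in $L$ is the product of its antidiagonal entries. One such order
is the lexicographic order in which the variables decrease as the rows are read
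from top to bottom, each from right to left.

\section{Symbolic powers with a squarefree initial monomial}

In this section we prove Theorem \ref{thmB}. Ladders play no role here.

\begin{setup}\label{setup_P}
We adopt Notation \ref{not_R}. Let $P\subseteq R$ be a prime of height $h$, and
let $f\in P^{(h)}$ have a squarefree initial monomial. After multiplying $f$ by a
scalar and by the missing variables, we may assume that $f$ is monic and
$\IN(f)=x^{\one}$. We set $\phi_q(g)=\Tr_q(f^{q-1}g)$. Since
$f^{q-1}\in P^{((q-1)h)}$, Lemma \ref{lem_trace} gives
\begin{gather}
\phi_q\big(P^{(qn+1)}\big)\subseteq P^{(n+1)}\quad\text{for every }n\in\NN,
\label{eq_phi1}\\
\phi_q(1)=1,\qquad\text{and}\qquad
\IN(\phi_q(g))=x^a\ \text{ if $g$ is monic with }\IN(g)=x^{qa}.\label{eq_phi2}
\end{gather}
\end{setup}

Call $C\subseteq\{1,\ldots,d\}$ a \emph{cover} if
$\IN(P)\subseteq(x_i\mid i\in C)$. Covers exist because $P$ is proper. For
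$a\in\NN^d$, let $a_C$ be obtained from $a$ by setting the coordinates outside $C$
to zero, and define
\[
\tau(a)=\min\{|a_C| : C\text{ is a cover}\}.
\]
The function $\tau$ is nondecreasing, and $\tau(a+e_i)\leq\tau(a)+1$ for all $i$.

The following theorem is the heart of the paper. Step 1 of its proof is
Sullivant's containment \cite[Proposition 5.1]{Sul}, and Step 2 is essentially
\cite[Proposition 7.5]{DMN}. The new argument is Step 3.

\begin{theorem}\label{thm_initial}
Assume Setup \ref{setup_P}. For all $a\in\NN^d$ and $n\in\NN$,
\[
x^a\in\IN\big(P^{(n)}\big)\quad\Longleftrightarrow\quad\tau(a)\geq n.
\]
In particular, $\IN(P)$ is radical and $\IN(P^{(n)})=\IN(P)^{(n)}$ for every
$n\in\NN$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove the forward implication. Let $y=(y_1,\ldots,y_d)$ be new
variables. The homomorphism $R\to(R/P)[y]$, $g\mapsto g(x+y)$, sends $P$ into the
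ideal $(y)$, and sends the elements outside $P$ to polynomials with nonzero
constant term. As $R/P$ is a domain, it sends $P^{(n)}$ into $(y)^n$.

Let $g\in P^{(n)}$ be monic with $\IN(g)=x^a$, and suppose that $c=a_C$ satisfies
$|c|<n$ for some cover $C$. By the previous paragraph, the coefficient $g_c\in R$
of $y^c$ in $g(x+y)$ lies in $P$. The coefficient of $y^c$ in $(x+y)^b$ is
$\prod_i\binom{b_i}{c_i}\cdot x^{b-c}$, and for $b=a$ all of these binomial
coefficients equal $1$. Hence $x^{a-c}=\IN(g_c)\in\IN(P)$. This is impossible,
because $x^{a-c}$ involves no variable indexed by $C$.

\smallskip
\textbf{Step 2.} By Step 1, the number
$w(a)=\max\{n\in\NN\mid x^a\in\IN(P^{(n)})\}$ is finite and at most $\tau(a)$.
It satisfies
\begin{equation}\label{eq_w}
w(a+b)\geq w(a)+w(b)\qquad\text{and}\qquad w(qa)\leq q\,w(a).
\end{equation}
The first inequality holds since $P^{(m)}P^{(n)}\subseteq P^{(m+n)}$, and it shows
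that $w$ is nondecreasing. If the second failed, some monic $g\in P^{(qw(a)+1)}$
would have initial monomial $x^{qa}$. By \eqref{eq_phi1} and \eqref{eq_phi2},
$\phi_q(g)$ would then be an element of $P^{(w(a)+1)}$ with initial monomial
$x^a$, contradicting the definition of $w(a)$.

\smallskip
\textbf{Step 3.} It remains to show that $\tau(a)\leq w(a)$. We use induction on
$n=w(a)$.

If $n=0$, then $w(qa)=0$ for every $q$. A monomial in the variables $x_i$ with
$a_i>0$ divides $x^{qa}$ for $q\gg0$, so it is not in $\IN(P)$. Thus
$\{i\mid a_i=0\}$ is a cover, and $\tau(a)=0$.

Let $n\geq1$, and choose $b\in\NN^d$ maximal subject to $a\leq b\leq 2a$ and
$w(b)=n$. Since $w(2a)\geq 2n>n$, there is an index $i$ with $b_i<2a_i$. Then
$b_i\geq a_i\geq1$, and $w(b+e_i)\geq n+1$ by maximality. Applying \eqref{eq_w} to
$pb=(b-e_i)+(b+e_i)+(p-2)b$, we get
\[
pn\ \geq\ w(pb)\ \geq\ w(b-e_i)+(n+1)+(p-2)n.
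\]
Therefore $w(b-e_i)\leq n-1$, and the induction hypothesis gives
\[
\tau(a)\leq\tau(b)\leq\tau(b-e_i)+1\leq n.
\]

We have shown that $\IN(P^{(n)})=\bigcap_C(x_i\mid i\in C)^n$, where $C$ runs over
the minimal covers. The case $n=1$ identifies the ideals $(x_i\mid i\in C)$ as the
minimal primes of the radical ideal $\IN(P)$, and the last assertion follows.
\end{proof}

Finite generation now follows as it does for monomial ideals \cite{HHT}, by the
usual lifting argument for SAGBI bases \cite{RS}. We use Gordan's lemma in the
following form: the solutions in $\NN^m$ of finitely many homogeneous linear
inequalities with integer coefficients form a finitely generated monoid
\cite[\S6.1]{BH}.

\begin{corollary}\label{cor_fg}
Assume Setup \ref{setup_P}. Then $\bigoplus_n\IN(P^{(n)})T^n$ and $\cR^s(P)$ are
finitely generated $\kk$-algebras. In particular, $\cR^s(P)$ has a finite SAGBI
basis.
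\end{corollary}

\begin{proof}
By Theorem \ref{thm_initial}, the first algebra is the monoid algebra of
\[
\Gamma=\{(a,n)\in\NN^{d+1} : |a_C|\geq n\text{ for every cover }C\},
\]
which is finitely generated by Gordan's lemma. For each generator $(a,n)$ choose
an element $gT^n$, where $g\in P^{(n)}$ is monic with $\IN(g)=x^a$. Given any
nonzero $g'\in P^{(m)}$, some product of the chosen elements has the form $g''T^m$
with $\IN(g'')=\IN(g')$. Subtracting a scalar multiple of it from $g'T^m$ leaves
zero or an element with a smaller initial monomial. A term order is a well-order,
so the chosen elements generate $\cR^s(P)$.
\end{proof}

To prove strong $F$-regularity, we give up a bounded number of the $q-1$ factors
$f$ in $\phi_q$ to make room for the element that has to be split.

\begin{theorem}\label{thm_Freg}
Assume Setup \ref{setup_P}. Then $\cR^s(P)$ is strongly $F$-regular, and
$\gr^s(P)$ and $R/P$ are $F$-split.
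\end{theorem}

\begin{proof}
By Corollary \ref{cor_fg}, $A=\cR^s(P)$ is a Noetherian $F$-finite domain. Let
$z=\sum_{j=0}^mz_jT^j\in A$ with $z_m\neq0$. We must send $z$ to $1$ by a
$q^{-1}$-linear map, and we may rescale $z$ so that $z_m$ is monic. Write
$\IN(z_m)=x^a$, choose $N\in\NN$ with $a\leq N\one$, and then choose
$q>\max\{m,N,hN\}$. Define
\[
\psi(g)=\Tr_q\big(f^{\,q-1-N}\,x^{N\one-a}\,g\big)\qquad\text{for }g\in R.
\]
For $g=z_m$, the argument of $\Tr_q$ is monic with initial monomial
$x^{(q-1)\one}$. Thus $\psi(z_m)=1$ by Lemma \ref{lem_trace}(1). For
$g\in P^{(qn)}$ with $n\geq1$, the argument lies in the symbolic power of $P$ with
exponent
\[
qn+(q-1-N)h\ >\ q(n-1)+(q-1)h.
\]
Thus $\psi(P^{(qn)})\subseteq P^{(n)}$ by Lemma \ref{lem_trace}(2), and this is
trivially true for $n=0$ as well. Since $P^{(qn+m)}\subseteq P^{(qn)}$, the formula
\[
\Psi\Big(\sum_jg_jT^j\Big)=\sum_{n\geq0}\psi(g_{qn+m})\,T^n
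\]
defines a map $A\to A$. It is $q^{-1}$-linear because $\psi$ is and
$0\leq m<q$. Finally, $\Psi(z)=\psi(z_m)=1$. Hence $A$ is strongly $F$-regular.

For the remaining claims, as in \cite[Theorem 4.7]{DMN}, consider the
$p^{-1}$-linear map $\Phi(\sum_jg_jT^j)=\sum_n\phi_p(g_{pn})T^n$ on $R[T]$. It
fixes $1$. By \eqref{eq_phi1} it preserves the ideal $\bigoplus_nP^{(n+1)}T^n$ of
$A$, and it preserves $A$ since $P^{(pn)}\subseteq P^{(p(n-1)+1)}$ for $n\geq1$.
So $\Phi$ induces a splitting of $\gr^s(P)$, whose degree zero part is a splitting
of $R/P$.
\end{proof}

\section{Mixed ladder determinantal ideals}

We now check that Theorem \ref{thmB} applies to ladders.

\begin{setup}\label{setup_ladder}
Let $\kk$ be an $F$-finite field of characteristic $p>0$, and let $L$ and $\ttt$
be as in Definition \ref{def_ladder}. We equip $R=\kk[L]$ with an antidiagonal
term order and set $I=I_\ttt(L)$. By Theorem \ref{thm_Gorla}, $I$ is a prime of
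height $h=|L^\circ|$.
\end{setup}

The polynomial below comes from the proof of \cite[Theorem 4.2]{DMNSV}, and has
its origins in \cite{Knu,Sec}. We include its construction in full.

\begin{proposition}\label{prop_f}
Assume Setup \ref{setup_ladder}. There exists $f\in I^{(h)}$ whose initial
monomial is squarefree.
\end{proposition}

\begin{proof}
Let $D_r=\{x_{i,j}\in L^\circ\mid i+j=r\}$, and fix $r$ with $D_r\neq\emptyset$.
Let $x_{i,j}$ be the highest entry of $D_r$ and $x_{i',j'}$ the lowest. Then
$m=i'-i+1=j-j'+1$ is at least $|D_r|$. As $x_{i',j'}\in L^\circ$, there is an index
$u$ with $i'+t_u-1\leq d_u$ and $j'-t_u+1\geq c_u$. Let $Y_r$ be the submatrix of
$X$ with
\[
\text{rows }\ i,\ldots,i'+t_u-1\qquad\text{and}\qquad
\text{columns }\ j'-t_u+1,\ldots,j.
\]
It is square of size $m+t_u-1$, and the indices of each of its antidiagonal
entries add up to $r$. Applying \eqref{eq_ladder} to $x_{i,j}$ and $x_{d_u,c_u}$,
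we see that $Y_r$ is contained in $L_u$.

All the $t_u$-minors of $Y_r$ therefore belong to $I$, so $Y_r$ has rank at most
$t_u-1$ over the residue field of $R_I$. After invertible row operations over
$R_I$, it has $m$ rows with all entries in $IR_I$. Hence
$\det(Y_r)\in I^{(m)}\subseteq I^{(|D_r|)}$.

Since $\sum_r|D_r|=h$, the product $f=\prod_{D_r\neq\emptyset}\det(Y_r)$ belongs
to $I^{(h)}$. Its initial monomial is the product of the antidiagonals of the
matrices $Y_r$. These are pairwise disjoint, so $\IN(f)$ is squarefree.
\end{proof}

\begin{example}
For the $2$-minors of a $3\times3$ matrix $X$ we have
$L^\circ=\{x_{1,2},x_{1,3},x_{2,2},x_{2,3}\}$, and
\[
f=(x_{1,1}x_{2,2}-x_{1,2}x_{2,1})\cdot\det(X)\cdot(x_{2,2}x_{3,3}-x_{2,3}x_{3,2})
\in I\cdot I^{(2)}\cdot I\subseteq I^{(4)}.
\]
\end{example}

We conclude with the main result, which contains Theorem \ref{thmA}.

\begin{theorem}\label{thm_ladder}
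Assume Setup \ref{setup_ladder}. Then
\begin{enumerate}
\item $\cR^s(I)$ is Noetherian and strongly $F$-regular;
\item $\gr^s(I)$ and $R/I$ are $F$-pure;
\item $\IN(I^{(n)})=\IN(I)^{(n)}$ for every $n\in\NN$, and $\cR^s(I)$ has a finite
SAGBI basis.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop_f}, the prime $P=I$ is as in Setup \ref{setup_P}. Apply
Theorem \ref{thm_initial}, Corollary \ref{cor_fg}, and Theorem \ref{thm_Freg}.
\end{proof}

\end{document}
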